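\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}{Property}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{namedlemma}{Lemma}
\newtheoremstyle{author}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#1 }(#3)}
\theoremstyle{author}
\newtheorem*{authortheorem}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\wn}[1]{\|#1\|_{\omega}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the bound for $A(A+A)$ for large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

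\begin{abstract}
We give a short proof of three theorems of Semchankau on subsets $A$ of a prime field $\F_p$:
\begin{enumerate}
\item If some nonzero residue is missing from $A(A+A)$, then $|A|\le p/8+o(p)$.
\item A sum-free set equal to its set of inverses $A^*$ has at most $p/9+o(p)$ elements.
\item The bound $|A+A^*|\ge(1-o(1))\min(2\sqrt{|A|p},p)$ holds whenever $|A|\sqrt{\log p}/p\to\infty$.
\end{enumerate}
In the first two statements our error term is $O(p/(\log p)^{1/4})$. The wrappers, Bohr sets and almost-periodicity of the original proof are replaced by the explicit function $(1-g*h)^n$ and Bernoulli's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's Regularity Lemma and its arithmetic version, due to Green \cite{green}, allow one to trade dense sets for structured objects without much changing the number of solutions of an equation. Semchankau \cite{sem} found a form of this principle suited to problems that mix addition with inversion. It measures structure by the Wiener norm $\wn{\cdot}$ (see Section \ref{sec:notation} for notation), and it is called the Main Lemma in \cite{sem}.

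\begin{namedlemma}[Wrapping]
Fix $k\ge3$, and let $A_1,\dots,A_k\subseteq\F_p$ have size $\gg p$. Suppose that $x_1+\dots+x_k=a$ has $o(p^{k-1})$ solutions with $x_i\in A_i$. Then there are a residue $b$ and sets $W_i$, with $|A_i\setminus W_i|=o(p)$ and $\wn{W_i}\le p^{o(1)}$, such that $x_1+\dots+x_k=b$ has $o(p^{k-1})$ solutions with $x_i\in W_i$.
\end{namedlemma}

From it he deduced his main theorem: $1/8$ is the density above which $A(A+A)$ must contain every nonzero residue. His proof of the lemma smooths the sets $A_i$ with a Bohr set and applies the $L^q$-approximation lemma of Croot, \L aba and Sisask \cite{cls}. It then rounds level sets to \emph{wrappers}, which are unions of inhomogeneous Bohr sets, and keeps track of the exceptional points created on the way. The later versions by Chow, Lim and Mudgal \cite[Theorem 3.1]{clm} and by Oke Soe and Souza \cite[Theorem 4.4]{os} also use wrappers. Shao \cite{shao} obtains a related covering statement from a regularity lemma proved by energy increment.

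We show that the theorem needs none of this machinery. It is enough to cover the sets by \emph{weights}, that is, functions $\F_p\to[0,1]$, and suitable weights can be written down. Identify sets with their indicator functions, and put
\[
T(f,g,h):=\frac1{p^2}\sum_{x+y+z=0}f(x)g(y)h(z),\qquad
D(X,f):=\frac1p\sum_{x\in X}\bigl(1-f(x)\bigr).
\]
Thus $T$ counts solutions, and $D(X,f)$ measures how much of the set $X$ the weight $f$ fails to cover.

\begin{namedlemma}[Power]
For weights $g,h$ and an integer $n\ge1$, define the weight $f=P_n(g,h)$ by
\[
f(x):=\bigl(1-(g*h)(-x)\bigr)^n,\qquad\text{where}\quad (g*h)(x):=\frac1p\sum_y g(y)h(x-y).
\]
Then
\begin{enumerate}
\item $T(f,g,h)\le 1/n$,
\item $D(X,f)\le n\,T(X,g,h)$ for every $X\subseteq\F_p$,
\item $\wn{f}\le2^n$.
\end{enumerate}
\end{namedlemma}

Three applications of this lemma give the next statement, from which the constants $1/8$ and $1/9$ can be read off. Here and below $\rho:=(\log p)^{-1/4}$.

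\begin{namedlemma}[Density]
Let $X_1,X_2,X_3\subseteq\F_p$ have at least $p/10$ elements each, and let $T(X_1,X_2,X_3)=0$. Then there are numbers $w_1,w_2,w_3\in[0,1]$ such that
\begin{enumerate}
\item $w_1+w_2+w_3\le1+O(\rho)$,
\item $|X_i\cap\lambda X_j^*|/p\le w_iw_j+O(\rho)$ for all $i,j\in\{1,2,3\}$ and all $\lambda\ne0$.
\end{enumerate}
\end{namedlemma}

Apart from basic Fourier analysis we quote two classical results, both of which are also used in \cite{sem}: Pollard's extension of the Cauchy--Davenport inequality, and a bound for Kloosterman sums. No result of \cite{sem} is assumed in the proofs.

Section \ref{sec:discussion} lists two properties of weights, and Section \ref{sec:results} states the theorems. Section \ref{sec:aux} adapts Pollard's inequality to weights. The theorems are deduced from the Power and Density Lemmas in Section \ref{sec:applications}. The properties are proved in Section \ref{sec:weights} and the lemmas in Section \ref{sec:proofs}, which closes with a short proof of the Wrapping Lemma itself.

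\section{Acknowledgements}

The outline of the argument is Semchankau's \cite{sem}: cover the sets by objects of small Wiener norm, bound the sum of their densities by Pollard's inequality, and bound products of their densities by Kloosterman sums. So are the final optimizations in Section \ref{sec:applications}, and the idea of replacing the sets one at a time, which appears in his Technical Lemma. Applying a polynomial to a dual function, such as a convolution, is a device from the transference principle of Green and Tao \cite{gt} and its simplifications by Gowers \cite{gowers} and by Reingold, Trevisan, Tulsiani and Vadhan \cite{rttv}. Gowers in particular stresses the use of algebra norms. Our contribution is the Power Lemma and its use in place of wrappers.

\section{Notation}\label{sec:notation}

The letter $p$ denotes a prime, and logarithms are natural. Constants implied by $O$ and $\ll$ are absolute, except in the Wrapping Lemma, where they may depend on $k$. We write $A^*:=\{1/a: a\in A,\ a\ne0\}$ and $\lambda A:=\{\lambda a:a\in A\}$.

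The mean of $f$ is $\E f:=\frac1p\sum_xf(x)$. Convolutions are normalized as in the Power Lemma, so a convolution of weights is a weight. The form $T$ is symmetric in its three arguments, and
\begin{equation}\label{eq:T}
T(f,g,h)=\E(fu),\qquad\text{where } u(x):=(g*h)(-x).
\end{equation}
For $\delta>0$ the partial sumset is $A+_\delta B:=\{x:(A*B)(x)\ge\delta\}\subseteq A+B$.

With $e_p(x):=e^{2\pi ix/p}$, the Fourier coefficients of $f$ are defined by $f(x)=\sum_r\hat f(r)e_p(rx)$. Then $\hat f(0)=\E f$, $\sum_r|\hat f(r)|^2=\E|f|^2$ and $\widehat{g*h}=\hat g\hat h$. The Wiener norm is $\wn f:=\sum_r|\hat f(r)|$. It does not change when $f$ is translated or reflected.

\section{Discussion on Weights}\label{sec:discussion}

Passing from a function to one of its level sets can increase the Wiener norm enormously, and wrappers were designed to get around this. Raising a function to a power causes no such trouble, by the following standard facts.

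\begin{property}\label{prop:algebra}
Any weights $g,h$ satisfy $\wn{gh}\le\wn g\wn h$ and $\wn{g*h}\le1$.
\end{property}

A small Wiener norm is useful because it makes $x$ and $1/x$ behave independently. For this purpose weights serve as well as sets.

\begin{property}\label{prop:inverse}
For sets $X,Y\subseteq\F_p$, weights $f,g$ and $\lambda\ne0$,
\[
\frac{|X\cap\lambda Y^*|}{p}\le \E f\cdot\E g+D(X,f)+D(Y,g)+\frac{2\wn f\wn g}{\sqrt p}.
\]
\end{property}

All exponents that we use in the Power Lemma will be at most $\frac1{10}\log p$. Any two of the resulting weights therefore satisfy
\begin{equation}\label{eq:budget}
\wn f\wn g\le4^{(\log p)/10}\le p^{1/7},
\end{equation}
and the last term in Property \ref{prop:inverse} is $O(1/\log p)$, with much to spare.

\section{Results}\label{sec:results}

The three theorems below are those of \cite[Section 5]{sem}, with explicit error terms. The extremal examples are taken from there too.

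\subsection{Residues missed by $A(A+A)$}

Bienvenu, Hennecart and Shkredov \cite{bhs} showed that $A(A+A)=\{x(y+z):x,y,z\in A\}$ misses only boundedly many residues when $A$ is dense. They also showed that it misses no nonzero residue once the density exceeds $0.3051+o(1)$. Semchankau lowered this constant to $1/8$.

\begin{theorem}\label{thm:eighth}
If $A\subseteq\F_p$ and some nonzero residue lies outside $A(A+A)$, then
\[
|A|\le \frac p8+O\Bigl(\frac{p}{(\log p)^{1/4}}\Bigr).
\]
\end{theorem}

{\it Remark.} The constant cannot be lowered. For the intervals $I=(0,p/4)$ and $J=(p/2,p)$, the set $A=I\cap J^*$ has density $1/8+o(1)$, and $1\notin A(A+A)$.

\subsection{Sum-free sets closed under inversion}

A set $A$ is sum-free if $A\cap(A+A)=\varnothing$. Benjamin \cite{ben} proved that a sum-free set with $A=A^*$ has density at most $1/4-c+o(1)$ for an absolute constant $c>0$. She conjectured the value $1/9$, which was confirmed in \cite{sem}.

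\begin{theorem}\label{thm:ninth}
Every sum-free set $A\subseteq\F_p$ with $A=A^*$ satisfies
\[
|A|\le \frac p9+O\Bigl(\frac{p}{(\log p)^{1/4}}\Bigr).
\]
\end{theorem}

{\it Remark.} Density $1/9+o(1)$ is attained by $I\cap I^*$ with $I=(p/3,2p/3)$.

\subsection{Lower bound for $A+A^*$}

For large sets, Balog, Broughan and Shparlinski \cite{bbs} gave a lower bound of order $\sqrt{|A|p}$ for $|A+A^*|$. Semchankau found the sharp constant $2$ for densities $\alpha\gg\kappa:=\log\log p/\sqrt{\log p}$. The extremal sets are $I\cap I^*$ with $I$ an interval. For the corresponding inverse problem see \cite{ss}.

\begin{theorem}\label{thm:two}
Let $A\subseteq\F_p\setminus\{0\}$ have density $\alpha>0$, let $\eps\ge(\alpha^2\log p)^{-1/3}$, and put $\delta:=\eps^4\alpha^3$. Then
\[
|A+A^*|\ge|A+_\delta A^*|\ge(1-O(\eps))\min\bigl(2\sqrt{|A|p},\,p\bigr).
\]
\end{theorem}

{\it Remark.} We can take $\eps=o(1)$ whenever $\alpha\sqrt{\log p}\to\infty$. In the range $\alpha\gg\kappa$, the smallest admissible $\eps$ gives a relative error $O((\kappa/\alpha)^{2/3})$, where \cite{sem} has $O((\kappa/\alpha)^{1/3})$.

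{\it Remark.} The preceding comparison concerns the full sumset, which is the set treated in the proof of \cite[Theorem 5.3]{sem}. The statement of that theorem refers to $A+_\delta A^*$, with error $O(\delta^{1/3}p)$, for $\delta$ as large as $\alpha^{3/2}$. In that form it cannot hold with an absolute constant, and we do not claim it. Indeed, for a random set of small fixed density $\alpha$ and $\delta=2\alpha^2$, the set $A+_\delta A^*$ is empty with high probability, while $2\sqrt\alpha-O(\delta^{1/3})>0$.

\section{Auxiliary Lemmas}\label{sec:aux}

These are the two results that we quote, from \cite{weil} and \cite{pollard} respectively.

\begin{authortheorem}[Weil, 1948]
If $r,s\in\F_p$ are not both zero, then $\bigl|\sum_{x\ne0}e_p(rx+s/x)\bigr|\le2\sqrt p$.
\end{authortheorem}

In view of \eqref{eq:budget}, Kloosterman's elementary bound $O(p^{3/4})$ would serve equally well.

\begin{authortheorem}[Pollard, 1974]
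Let $X,Y\subseteq\F_p$, and let $R(z)$ be the number of pairs $(x,y)\in X\times Y$ with $x+y=z$. For every integer $s$ with $1\le s\le\min(|X|,|Y|)$,
\[
\sum_z\min(R(z),s)\ge s\min(p,|X|+|Y|-s).
\]
\end{authortheorem}

We need the following consequence for weights.

\begin{proposition}\label{prop:pollard}
Let $f,g,h$ be weights with means $a,b,c$, and let $2/p\le t\le\min(a,b)$. Then
\[
\min(1,a+b)+c\le1+2t+\frac{2\,T(f,g,h)}{t}.
\]
\end{proposition}

\begin{proof}
Write $T(f,g,h)=\E(fu)$ as in \eqref{eq:T}, and let $X$ consist of $\lfloor ap\rfloor$ points at which $u$ is smallest. Since $u\ge0$, $0\le f\le1$ and $\sum_x f(x)\ge|X|$, replacing $f$ by $X$ does not increase $T$. Next replace $g$ in the same way by a set $Y$ of size $\lfloor bp\rfloor$.

Put $s:=\lfloor tp\rfloor\ge tp/2$. We have $\min(R(z),s)\le h(-z)R(z)+(1-h(-z))s$ for every $z$, so Pollard's theorem gives
\[
s\min(p,|X|+|Y|-s)\le p^2\,T(X,Y,h)+sp(1-c).
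\]
Divide by $sp$, and note that $|X|+|Y|-s\ge(a+b-2t)p$.
\end{proof}

\section{Power and Density Lemma Applications}\label{sec:applications}

\subsection{Proof of Theorem \ref{thm:eighth}}

Let $\lambda\ne0$ lie outside $A(A+A)$. We may assume that $|A|\ge p/10+1$. The Density Lemma then applies to $X_1=X_2=A$ and $X_3=-\lambda A^*$. For $i=1,2$ we have $X_i\cap(-\lambda)X_3^*=A\setminus\{0\}$. Averaging the two resulting bounds gives
\[
\frac{|A|-1}{p}\le\frac{(w_1+w_2)w_3}{2}+O(\rho)\le\frac{(w_1+w_2+w_3)^2}{8}+O(\rho)\le\frac18+O(\rho),
\]
as required. \qed

\subsection{Proof of Theorem \ref{thm:ninth}}

We may assume that $|A|\ge p/10$, and apply the Density Lemma to $X_1=X_2=A$ and $X_3=-A$. Some $w_i$ is at most $1/3+O(\rho)$. Since $X_i=X_i^*$, we obtain $|A|/p\le w_i^2+O(\rho)\le1/9+O(\rho)$. \qed

\subsection{Proof of Theorem \ref{thm:two}}

We may assume that $\eps$ is smaller than a suitable absolute constant. By hypothesis $1/\log p\le\eps^3\alpha^2\le\eps\alpha$, so in particular $p$ is large. Let $C$ be the complement of $-(A+_\delta A^*)$, so that $T(A,A^*,C)\le\delta$. Put
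\[
n:=\bigl\lfloor\tfrac1{10}\eps^{-3}\alpha^{-2}\bigr\rfloor,\qquad
m:=\lceil\eps^{-2}\alpha^{-1}\rceil,\qquad
f:=P_n(A^*,C),\qquad g:=P_m(f,C).
\]
Then $m\le n\le\frac1{10}\log p$, and the Power Lemma gives
\[
D(A,f)\le n\delta\le\eps\alpha,\qquad D(A^*,g)\le m/n\ll\eps\alpha,\qquad T(f,g,C)\le1/m\le\eps^2\alpha.
\]
Let $a:=\E f$ and $b:=\E g$. Property \ref{prop:inverse} with $X=A$, $Y=A^*$ and $\lambda=1$, together with \eqref{eq:budget}, yields
\begin{equation}\label{eq:ab}
ab\ge(1-O(\eps))\alpha\ge\alpha/2.
\end{equation}
Take $t:=\eps\min(a,b)$. By \eqref{eq:ab} we have $t\ge\eps\alpha/2\ge2/p$ and $T(f,g,C)/t\le2\eps\max(a,b)$. Proposition \ref{prop:pollard} now shows that
\[
\frac{|A+_\delta A^*|}{p}=1-\E C\ge\min(1,a+b)-4\eps(a+b)\ge(1-8\eps)\min(1,a+b).
\]
Finally, $a+b\ge2\sqrt{ab}\ge(1-O(\eps))\,2\sqrt\alpha$ by \eqref{eq:ab}. \qed

\section{Weights}\label{sec:weights}

\subsection{Proof of Property \ref{prop:algebra}}

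The first inequality follows by multiplying the Fourier expansions of $g$ and $h$. For the second, the Cauchy--Schwarz inequality gives $\wn{g*h}=\sum_r|\hat g(r)||\hat h(r)|\le(\E g^2\cdot\E h^2)^{1/2}\le1$. \qed

\subsection{Proof of Property \ref{prop:inverse}}

Since $(1-f(x))(1-g(y))\ge0$, all $x,y\in\F_p$ satisfy
\[
X(x)Y(y)\le f(x)g(y)+X(x)(1-f(x))+Y(y)(1-g(y)).
\]
Sum this over the pairs with $xy=\lambda$. The left side gives $|X\cap\lambda Y^*|$, and the last two terms give at most $pD(X,f)+pD(Y,g)$. By Weil's bound, the remaining term gives
\[
\sum_{x\ne0}f(x)g(\lambda/x)=\sum_{r,s}\hat f(r)\hat g(s)\sum_{x\ne0}e_p(rx+s\lambda/x)\le p\,\E f\cdot\E g+2\sqrt p\,\wn f\wn g .
\]
It remains to divide by $p$. \qed

\section{Proof of the Power, Density and Wrapping Lemmas}\label{sec:proofs}

\subsection{Proof of the Power Lemma}

We have $f=(1-u)^n$, where $u(x)=(g*h)(-x)\in[0,1]$. Bernoulli's inequality gives the pointwise bounds
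\[
nuf\le(1+u)^n(1-u)^n\le1\qquad\text{and}\qquad 1-f\le nu.
\]
By \eqref{eq:T}, averaging the first gives (1), and summing the second over $X$ gives (2). Property \ref{prop:algebra} gives $\wn f\le(1+\wn u)^n\le2^n$, which is (3). \qed

\subsection{Proof of the Density Lemma}

Let $n:=\lfloor(\frac1{10}\log p)^{1/4}\rfloor$. The lemma is trivial for bounded $p$, so we assume that $n>50$; then $1/n\ll\rho$. Replace the three sets in turn by
\[
f_1:=P_{n^4}(X_2,X_3),\qquad f_2:=P_{n^3}(f_1,X_3),\qquad f_3:=P_{n^2}(f_1,f_2),
\]
and put $w_i:=\E f_i$. The Power Lemma gives, line by line,
\begin{align*}
D(X_1,f_1)&\le n^4\,T(X_1,X_2,X_3)=0, & T(f_1,X_2,X_3)&\le n^{-4},\\
D(X_2,f_2)&\le n^3\,T(f_1,X_2,X_3)\le1/n, & T(f_1,f_2,X_3)&\le n^{-3},\\
D(X_3,f_3)&\le n^2\,T(f_1,f_2,X_3)\le1/n, & T(f_1,f_2,f_3)&\le n^{-2}.
\end{align*}
Part (2) now follows from Property \ref{prop:inverse} and \eqref{eq:budget}.

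For part (1), note that $w_i\ge|X_i|/p-D(X_i,f_i)\ge1/10-1/n>4/n$. Proposition \ref{prop:pollard} with $t=1/n$ gives
\[
\min(1,w_1+w_2)+w_3\le1+4/n.
\]
Since $w_3>4/n$, the minimum is less than $1$. Hence $w_1+w_2+w_3\le1+4/n$. \qed

This completes the proofs of Theorems \ref{thm:eighth}, \ref{thm:ninth} and \ref{thm:two}.

\subsection{Proof of the Wrapping Lemma}

Nothing above depends on this subsection. We include it to show that the same order of replacements also produces sets, with $b=a$. The blocks below are those of \cite{sem}, where it is remarked that a plain Fourier expansion could be used to find them.

Put $\sigma_0:=(A_1*\dots*A_k)(a)$ and $\tau:=\max(\sigma_0,1/\log\log p)$, so that $\tau=o(1)$. Let $\tau_i:=\tau^{1/2^i}$ and $d:=\lceil\tau^{-2}\rceil$. We choose $W_1,\dots,W_k$ in turn so that
\[
\sigma_i:=(W_1*\dots*W_i*A_{i+1}*\dots*A_k)(a)\ll\tau_i .
\]
At step $i$, let $u(x):=(W_1*\dots*W_{i-1}*A_{i+1}*\dots*A_k)(a-x)$. Since $k\ge3$, Property \ref{prop:algebra} gives $\wn u\le1$.

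Keep the $d$ largest terms of the Fourier expansion of $u$. The other coefficients have modulus at most $1/d$, so their squared moduli sum to at most $1/d\le\tau^2$. Cut the unit circle into $d$ equal arcs, and replace the value of each retained character by the midpoint of its arc. The resulting function $v$ satisfies $\E|u-v|\le\tau+\pi/d\le5\tau$.

The arcs partition $\F_p$ into at most $d^d$ blocks on which $v$ is constant, and each block is an intersection of $d$ arithmetic progressions. A progression has Wiener norm $O(\log p)$, as one sees by summing a geometric series. By Property \ref{prop:algebra} and the triangle inequality, the set $W_i:=\{x:|v(x)|\le\tau_i\}$ therefore has $\wn{W_i}\le O(d\log p)^d=p^{o(1)}$. Moreover,
\[
\sigma_i=\E(W_iu)\le\tau_i+5\tau\ll\tau_i,\qquad
\frac{|A_i\setminus W_i|}{p}\le\frac{\E(A_i|v|)}{\tau_i}\le\frac{\sigma_{i-1}+5\tau}{\tau_i}\ll\frac{\tau_{i-1}}{\tau_i}=\tau_i .
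\]
Every $\tau_i$ is $o(1)$, so the lemma follows. \qed

\end{document}
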